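\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defiandque}[thm]{Definition and Question}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\textnormal{id}}
\DeclareMathOperator{\Spec}{Spec}

\title[Locally split parametrisations]{Smooth retract rational varieties admit a single locally split parametrisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 14M20, 14G05}
\keywords{retract rational variety, uniformly retract rational variety, lifting property, image of affine space}

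\begin{document}

\begin{abstract}
We prove that a smooth retract rational variety $X$ over an arbitrary field receives one morphism, from an open subset of an affine space, which has a section near every point of $X$. If $X$ is complete, the source can be a whole affine space. Over an infinite field the source can be taken of dimension $\dim X+1$, which is optimal.
\end{abstract}
\maketitle

\section{Introduction}
In what follows $\K$ is an arbitrary field, possibly finite. A variety is an integral separated scheme of finite type over $\K$, and $\A^m$ is the affine space over $\K$. The topology is always the Zariski one. For a $\K$-algebra $A$ we write $X(A)$ for the set of $A$-valued points of a variety $X$. The ring of regular functions on $X$ is $\OO(X)$, and $X_q$ is the open set where a function $q\in\OO(X)$ does not vanish. A ring is semilocal if it has finitely many maximal ideals. A variety $V$ is a \emph{retract} of a variety $U$ if $\id_V$ factors through $U$.

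Let us first recall two classes of varieties. The first goes back to Saltman \cite{Saltman}. The second is due to Banecki (see \cite{Banecki}), and is connected with Gromov's question \cite{Gromov} whether smooth rational varieties are uniformly rational, that is, locally isomorphic to open subsets of an affine space.

\begin{defi}
A variety is \emph{retract rational} if some nonempty open subset of it is a retract of an open subset of an affine space. It is \emph{uniformly retract rational} if such subsets cover it.
\end{defi}

\begin{thm}[{\cite[Theorem 1.8]{Banecki}}]\label{thm_Banecki}
Over an infinite field, smooth retract rational varieties are uniformly retract rational.
\end{thm}

Banecki later showed that $X\times\A^2$ is uniformly rational for every smooth rational complex variety $X$ \cite{BaneckiPlane}. Both results are local: the parametrisation is built for one point at a time. As Schreieder notes in \cite[Remark 2.9]{Schreieder}, Theorem \ref{thm_Banecki} yields \emph{finitely many} parametrisations which together reach all points of $X$ over all extensions of $\K$.

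There are also several results providing one surjective morphism. Over $\mathbb C$, a smooth algebraically subelliptic variety of dimension $n$ is an image of $\A^{n+1}$ by a theorem of Kusakabe \cite{Kusakabe}. If it is complete, it is an image of $\A^n$ by a theorem of Forstneri\v{c} \cite[Theorem 1.6]{Forstneric}. Moreover, all complete unirational complex varieties are images of affine spaces \cite[Theorem 1.7]{AKZ}. These theorems do not provide sections, not even rational ones, so they do not give surjectivity on points over non-closed fields. One would like to have both features at once:

\begin{defiandque}
A morphism $r:U\rightarrow X$ is \emph{locally split} if every point of $X$ has an open neighbourhood $V$ with a morphism $s:V\rightarrow U$ such that $r\circ s=\id_V$.

\emph{Does every smooth retract rational variety receive a locally split morphism from an open subset of $\A^m$? How small can $m$ be?}
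\end{defiandque}

A morphism of varieties is locally split exactly when it is surjective on points with values in local $\K$-algebras. To state the answer we need one more term.

\begin{defi}
An open set $\Omega\subset X\times\A^M$ is \emph{full over $X$} if the projection $\Omega(L)\rightarrow X(L)$ is surjective for every field $L\supset\K$.
\end{defi}

Over an infinite field this just means that $\Omega$ projects onto $X$. Here is our main result.

\begin{thm}\label{main_thm}
Let $X$ be a smooth retract rational variety of dimension $n$ over an arbitrary field $\K$.
\begin{enumerate}
\item There are an open subset $U$ of some $\A^m$ and a morphism $U\rightarrow X$ such that $U(A)\rightarrow X(A)$ is surjective for every semilocal $\K$-algebra $A$. If $X$ is complete, one can take $U=\A^m$.
\item If $\K$ is infinite, there are an open set $U\subset\A^{n+1}$ and a locally split morphism $U\rightarrow X$. If $X$ is also complete, one can take $U=\A^{n+1}$.
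\item If $X$ is quasi-projective, there is an affine open set $\Omega\subset X\times\A^1$, full over $X$, which is a retract of an open subset of an affine space.
\end{enumerate}
\end{thm}

Each of the three parts implies Theorem \ref{thm_Banecki}. The first also removes the assumption on the field and allows several points at a time:

\begin{cor}
A smooth retract rational variety $X$ over any field is uniformly retract rational. In fact, every finite subset of an affine open subset of $X$ has an open neighbourhood which is a retract of an open subset of an affine space.
\begin{proof}
Let $r:U\rightarrow X$ be as in (1), and let $A$ be the semilocal ring of the finite set. A lift of $\Spec A\rightarrow X$ spreads out to a section of $r$ over a neighbourhood $V$ of the set. Then $V$ is a retract of $r^{-1}(V)$.
\end{proof}
\end{cor}

\begin{cor}
A smooth complete variety $X$ of dimension $n$ over an infinite field $\K$ is retract rational if and only if some morphism $\A^{n+1}\rightarrow X$ maps $L^{n+1}$ onto $X(L)$ for every field $L\supset\K$.
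\begin{proof}
One direction is part (2). For the other, a lift of the generic point of $X$ is a rational section.
\end{proof}
\end{cor}

For example, all rational points of a smooth projective $\mathbb Q$-rational variety of dimension $n$, with no exceptions, are values of one morphism from $\A^{n+1}$ at rational points. Part (1) also shows that for complete $X$ and semilocal $A$, any two elements of $X(A)$ are the values at $0$ and $1$ of an element of $X(A[t])$. This extends to all ground fields, and to semilocal rings, the naive $\A^1$-connectedness proved by Balwe and Rani \cite{BalweRani} over infinite fields.

The theorem is sharp in the following respects.

\begin{obs}\label{obs_sharp}
Let $X$ be a variety of dimension $n$.
\begin{enumerate}
\item[(a)] If $U\subset\A^m$ is open and $r:U\rightarrow X$ is locally split, then $X$ is smooth and retract rational. Moreover $m\geq n+1$, unless $r$ is an isomorphism.
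\item[(b)] Over a finite field the least possible $m$ in \textup{(a)} is unbounded, already among smooth projective rational surfaces.
\item[(c)] The factor $\A^1$ in Theorem \ref{main_thm}(3) cannot be omitted, even if $X$ is affine and rational.
\end{enumerate}
\end{obs}

We do not determine the least $m$ over a finite field, and we do not know whether for complete $X$ the morphism $\A^m\rightarrow X$ can be made smooth. Part (3) concerns retractions only. It does not settle the conjecture from \cite{BaneckiPlane} that $X\times\A^1$ is uniformly rational when $X$ is smooth and rational.

Our starting point is the method of \cite{Banecki}, where a general projection is used to cancel the denominators of a rational retraction at one point. We use a whole family of projections simultaneously, which gives one global retraction and works over finite fields. The dimension is then lowered to $n+1$ by embedding the disjoint union of the members of an open cover of $X$ as a closed hypersurface in $\A^{n+1}$.

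\begin{proof}[Proof of Observation \ref{obs_sharp}]
(a) A section over $V$ makes $V$ a retract of $r^{-1}(V)$, and a retract of a formally smooth scheme is formally smooth. The section is a closed immersion into the variety $r^{-1}(V)$. So $m\geq n$, and if $m=n$ then all these sections are isomorphisms, and hence so is $r$.

(b) We must have $|\K|^m\geq|X(\K)|$, and blowing up a rational point of a smooth surface adds $|\K|$ rational points.

(c) A retract of an open subset of $\A^m$ has trivial Picard group. The complement of a smooth conic in $\PP^2$ has Picard group $\mathbb Z/2$.
\end{proof}

\section{Preliminaries}
Fullness is transitive: if $\Omega$ is full over $X$ and $\Omega'\subset\Omega\times\A^l$ is full over $\Omega$, then $\Omega'$ is full over $X$. We record two more properties.

\begin{obs}\label{obs_full}
\leavevmode
\begin{enumerate}
\item If $\Omega\subset X\times\A^M$ is full over $X$, then $\Omega(A)\rightarrow X(A)$ is surjective for every semilocal $\K$-algebra $A$.
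\item Let $Z$ be an affine variety, and let $\Omega_0\subset Z$ be the complement of the common zero set of $g_1,\dots,g_l\in\OO(Z)$. Then the affine open set
\[
\{(p,\mu)\in Z\times\A^l:\ \mu_1g_1(p)+\dots+\mu_lg_l(p)\neq0\}
\]
lies in $\Omega_0\times\A^l$ and is full over $\Omega_0$.
\end{enumerate}
\begin{proof}
Given $x\in X(A)$, the Chinese remainder theorem provides $\lambda\in A^M$ such that $(x,\lambda)$ sends all closed points of $\Spec A$ to $\Omega$. It then sends all points to $\Omega$. Part (2) is clear.
\end{proof}
\end{obs}

We say that a variety $Y$ has the \emph{lifting property} if $Y(A)\rightarrow Y(A/I)$ is surjective for every $\K$-algebra $A$ and every ideal $I$ contained in its Jacobson radical. Versions of this condition appear in \cite{Saltman} for local rings and in \cite{GilleStavrova} for semilocal rings. Here the ring is arbitrary.

\begin{obs}\label{obs_lift}
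Affine spaces have the lifting property, and the property passes to products, open subsets and retracts.

Let $Y\subset\A^N$ be a closed subvariety with ideal $J\subset\K[y]=\K[y_1,\dots,y_N]$. Put $A:=(1+J)^{-1}\K[y]$ and $I:=JA$, so that $A/I=\OO(Y)$. The following are equivalent:
\begin{enumerate}
\item $Y$ has the lifting property,
\item the point $\id_Y\in Y(A/I)$ lifts to $Y(A)$,
\item $Y$ is a retract of an open subset of $\A^N$.
\end{enumerate}
\begin{proof}
In the first assertion only open subsets need a comment. If an ideal lies in the Jacobson radical, its zero set contains all closed points of the spectrum. So any lift of a point of an open subset is again a point of that subset.

Now (3) implies (1), and (1) implies (2) because $1+I$ consists of units. A lift as in (2) is defined over $\K[y][1/g]$ for some $g\in1+J$, which gives (3).
\end{proof}
\end{obs}

The next proposition extends the lifting property across a divisor. The cancellation of denominators at the end of its proof is the idea of \cite[Lemma 2.4]{Banecki}.

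\begin{prop}\label{prop_glue}
Let $Y$ be an affine variety and $z:Y\rightarrow\A^d$ an \'etale morphism. Let $H\subset\A^d$ be the subscheme defined by a nonzero polynomial $h$, and assume that $z^{-1}(H)\rightarrow H$ is an open immersion. If $Y\setminus z^{-1}(H)$ has the lifting property, then so does $Y$.
\begin{proof}
Embed $Y$ in $\A^N$ and take $J,A,I$ as in Observation \ref{obs_lift}. The function $q:=h\circ z$ is nonzero, as $z$ is dominant. Let $Q\in\K[y]$ restrict to $q$.

Apply the lifting property of $Y_q$ to the point $\id_{Y_q}$ and the localisation of $\K[y][1/Q]$ at $1+J[1/Q]$. After clearing powers of $Q$, we obtain rational functions
\begin{equation}\label{eq_F}
F_i=y_i+\frac{\beta_i}{Q^s+\gamma},\qquad 1\leq i\leq N,
\end{equation}
which satisfy the equations of $Y$. Here $s\geq1$ and $\beta_i,\gamma\in J$.

Lift $z\in(A/I)^d$ to $b\in A^d$ and set $\eta:=h(b)$. This element of the domain $A$ reduces to $q$, so it is nonzero. The open set $B:=\A^d\setminus(H\setminus z(z^{-1}(H)))$ contains $z(Y)$, hence $b\in B(A)$. Therefore $b$ modulo $\eta$ is a point of $H\cap B\cong z^{-1}(H)$, and it lifts to a point of $Y(A/\eta A)$.

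This point agrees with $\id_Y\in Y(A/I)$ modulo $I+\eta A$, because both lie over $b$ and $z^{-1}(H)\rightarrow H$ is a monomorphism. Since $Y$ is affine and
\[
A/(I\cap\eta A)=A/I\times_{A/(I+\eta A)}A/\eta A,
\]
the two glue to a point of $Y(A/(I\cap\eta A))$ over $b$. We have $(I\cap\eta A)^{s+1}\subset\eta^sI$ and $z$ is \'etale, so this point lifts to a point of $Y(A/\eta^sI)$ over $b$. Represent the latter by $a\in A^N$. Then
\[
a\equiv y \pmod I,\qquad Q(a)-\eta\in\eta^sI,\qquad \beta(a)\in\eta^sI\ \text{ for all }\beta\in J.
\]
It follows that $Q(a)^s+\gamma(a)\in\eta^s(1+I)$ is a unit multiple of $\eta^s$. Thus $a$ may be substituted in \eqref{eq_F}, and in the field of fractions of $A$ we get
\[
F_i(a)-a_i=\frac{\beta_i(a)}{Q(a)^s+\gamma(a)}\in I.
\]
So $(F_1(a),\dots,F_N(a))$ is a point of $Y(A)$ lifting $\id_Y$, and Observation \ref{obs_lift} applies.
\end{proof}
\end{prop}

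To produce such an \'etale morphism we prove a version with parameters of \cite[Proposition 2.2]{Banecki}. It is also close to Gabber's presentation lemma \cite{CTHK}.

\begin{prop}\label{prop_pres}
Let $X$ be a smooth affine variety of dimension $n$, and let $q\in\OO(X)$ be neither zero nor a unit. Then there are an affine open set $\Omega\subset X\times\A^M$ full over $X$, an \'etale morphism $z:\Omega\rightarrow\A^{n+M}$ and a hypersurface $H\subset\A^{n+M}$ such that
\begin{enumerate}
\item $z^{-1}(H)\rightarrow H$ is an open immersion,
\item $\Omega\setminus z^{-1}(H)\subset X_q\times\A^M$.
\end{enumerate}
\begin{proof}
Let $y_1,\dots,y_N$ generate $\OO(X)$. The subscheme $D:=\{q=0\}$ has pure dimension $n-1$. By Noether normalisation there are $t_1,\dots,t_{n-1}\in\OO(X)$ such that $\OO(D)$ is finite over $\K[t]$. For each $j$ fix a monic equation of $y_j\vert_D$ over $\K[t]$, of degree $d_j$. Choose $e\geq2$ such that all coefficients of these equations have degree at most $e-2$. With new variables $\lambda_{ij}$, put
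\[
z_i:=t_i^e+\sum_j\lambda_{ij}y_j,\qquad 1\leq i\leq n-1.
\]
The ring $\OO(D)[\lambda]$ is finite over $\K[\lambda,z_1,\dots,z_{n-1}]$. Indeed, give each $t_i$ weight $1$ and each $y_j$ weight $e-1$. The above relations express $t_i^e$ and $y_j^{d_j}$ through monomials in $t,y$ of smaller weight. Hence the finitely many monomials divisible by none of these powers generate the module. Let $\delta$ be their number.

Let $z_n$ be the polynomial in $y$ of degree $\delta+n$ with indeterminate coefficients. Let $\Lambda$ be the affine space whose coordinates are these coefficients and the $\lambda_{ij}$. Then $z_1,\dots,z_n$ define a morphism over $\Lambda$
\[
z:X\times\Lambda\rightarrow\A^n\times\Lambda,
\]
which is finite on $\mathcal D:=D\times\Lambda$. Consequently $H:=z(\mathcal D)$, with its reduced structure, is a hypersurface.

Let $E\subset X\times\Lambda$ be the open set where $z$ is \'etale, and consider $R:=E\times_{\A^n\times\Lambda}\mathcal D$. The diagonal $E\cap\mathcal D\rightarrow R$ is a section, over an open set, of the \'etale morphism $R\rightarrow\mathcal D$. Its image is therefore open. The complement of this image projects onto a closed subset of $E$, as $R\rightarrow E$ is finite. Removing that subset leaves an open set $\Omega_0\subset E$. A geometric point $p$ of $E$ belongs to $\Omega_0$ if and only if
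\begin{equation}\label{eq_good}
\text{no geometric point } p'\neq p \text{ of }\mathcal D\text{ satisfies }z(p')=z(p).
\end{equation}
In particular $\Omega_0\cap z^{-1}(H)=\Omega_0\cap\mathcal D$ as sets, and the \'etale morphism $\Omega_0\cap z^{-1}(H)\rightarrow H$ is injective on geometric points. So it is an open immersion \cite[17.9.1]{EGA}.

Let us check that $\Omega_0$ is full over $X$. Take $x\in X(L)$. The $dy_j$ span the cotangent space of $X_L$ at $x$, so we can choose $\lambda_{ij}\in L$ making $dz_1,\dots,dz_{n-1}$ independent at $x$. Let $S$ be the fibre of $(z_1,\dots,z_{n-1}):D_L\rightarrow\A^{n-1}_L$ over the image of $x$, with $x$ removed if it lies there. The disjoint union of $S$ and $\Spec(\OO_{X_L,x}/\mathfrak m_x^2)$ has length at most $\delta+n+1$. Every function on it is the restriction of a polynomial of degree at most $\delta+n$, since the space of restrictions grows strictly with the degree until it contains all functions.

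We can thus choose the coefficients of $z_n$ in $L$ so that $z_n=1$ on $S$, $z_n(x)=0$, and $dz_1,\dots,dz_n$ are independent at $x$. The resulting $L$-point of $X\times\Lambda$ lies in $E$ and satisfies \eqref{eq_good}.

Finally, let $\Omega\subset\Omega_0\times\A^l$ be given by Observation \ref{obs_full}(2), and replace $z$ and $H$ with $z\times\id$ and $H\times\A^l$.
\end{proof}
\end{prop}

The following lemma is needed for complete varieties. The curves in it are constructed by the familiar argument for strong approximation off a subset of codimension two (compare \cite{CaoXu}).

\begin{lem}\label{lem_poly}
Let $B\subset\A^m$ be closed of codimension at least two, and assume that $W:=\A^m\setminus B$ has a $\K$-point. Then there is a morphism from an affine space to $W$ which is surjective on $A$-points for every semilocal $\K$-algebra $A$.
\begin{proof}
We may assume that $B\neq\emptyset$ and $0\in W$. Let $f$ be a nonzero polynomial vanishing on $B$. After Nagata's substitution $y_i\mapsto y_i+y_m^{e^i}$ for $i<m$, with $e>\deg f$, the form of top degree of $f$ is a constant times a power of $y_m$.

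Let $P_d$ be the affine space of polynomial curves $p=(p_1,\dots,p_m):\A^1\rightarrow\A^m$ of degree at most $d$ with $p(0)=0$. Let $P_d^\circ$ consist of the curves which avoid $B$ and have $\deg p_m=d$. Over the open set where $\deg p_m=d$, the polynomial $f(p(t))$ has an invertible leading coefficient, so $\{(p,t):p(t)\in B\}$ is finite over that set. Hence $P_d^\circ$ is open. Using $p(1)$ and the coefficients of $t^2,\dots,t^d$ as coordinates, we view $P_d^\circ$ as an open subset of $W\times\A^{m(d-1)}$. We will show that it is full over $W$ for a suitable $d$.

First fix a field $L$ and $w\in W(L)$. We construct $p\in P_d^\circ(L)$ with $p(1)=w$, for some $d$. The closed set $S_0:=\{t\in\A^1_L:tw\in B\}$ contains neither $0$ nor $1$, so it is the zero set of some nonzero $\sigma\in L[t]$. Consider the vectors
\[
v=\sigma v'-tw,\qquad v'\in L[t]^m.
\]
Over $L(t)$ the point $tw$ is outside $B$, and the direction vectors of lines joining it to $B$ lie in a closed set of dimension at most $m-1$. As $L[t]$ is infinite, we can make $v$ avoid this set by choosing first $v'_1,\dots,v'_{m-1}$ and then $v'_m$ of large degree. In doing so we arrange that $v_m\neq0$ and $\deg v_m\geq\deg v_i$ for all $i$.

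The set $\{(t,u)\in\A^2_L:tw+uv(t)\in B\}$ now projects to a finite subset $S_1$ of the $t$-line. Choose $u\in L[t]$ of degree at least two, equal to $1$ on $S_0$ and to $0$ on $(S_1\cup\{0,1\})\setminus S_0$. Put
\[
p(t):=tw+u(t)v(t).
\]
This curve avoids $B$ outside $S_1$. It equals $0$ on $S_0$ and $tw$ on $S_1\setminus S_0$, so it avoids $B$ everywhere. Also $p(0)=0$, $p(1)=w$, and $p_m$ has the largest degree among the coordinates. So $p$ is as required. Substituting powers of $t$ for $t$ shows that all multiples of its degree work for $w$ as well.

The images of the $P_d^\circ$ thus form a directed open cover of $W$, so some $P_{d_0}^\circ$ projects onto $W$. Its complement in $P_{d_0}$ is cut out by polynomials of degree at most $\delta$, say. For $w\in W(L)$ one of them is nonzero on the fibre over $w$. If $|L|>\delta$, it is nonzero at an $L$-point of that fibre. There are only finitely many pairs $(L,w)$ with $|L|\leq\delta$, up to isomorphism. Hence $P_d^\circ$ is full over $W$ for a sufficiently divisible $d$.

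By Observation \ref{obs_full}(2) there is a polynomial $h$ on $P_d\times\A^l$ such that $\{h\neq0\}$ lies in $P_d^\circ\times\A^l$ and is full over $W$. Define
\[
g:P_d\times\A^l\times\A^1\rightarrow\A^m,\qquad g(p,\mu,s):=p\big(s\,h(p,\mu)\big).
\]
Where $h\neq0$ the curve $p$ avoids $B$, and where $h=0$ we have $g=0$. So $g$ maps into $W$. If $A$ is semilocal and $w\in W(A)$, Observation \ref{obs_full}(1) gives an $A$-point $(p,\mu)$ with $p(1)=w$ and $h(p,\mu)$ invertible. Then $w=g(p,\mu,h(p,\mu)^{-1})$.
\end{proof}
\end{lem}

Jelonek \cite{Jelonek} proved that a smooth complex variety is covered by open sets isomorphic to closed hypersurfaces in an affine space. Our last tool says that the hypersurfaces can be made pairwise disjoint.

\begin{prop}\label{prop_hyp}
Let $X$ be a smooth variety of dimension $n\geq1$ over an infinite field $\K$. Every open cover of $X$ is refined by a finite open cover $(V'_j)$ such that $\coprod_jV'_j$ admits a closed immersion into $\A^{n+1}$.
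\begin{proof}
Locally $X$ is standard \'etale over $\A^n$. So the given cover is refined by a finite open cover $(V_j)_{j\in J}$ with isomorphisms
\[
\iota_j:V_j\rightarrow Y_j\setminus Z_j,
\]
where $Y_j\subset\A^{n+1}$ is an integral hypersurface and $Z_j$ is the zero set of a nonzero function on $Y_j$. We list each member $5n+1$ times, so that every point lies in $V_j$ for at least $5n+1$ indices.

Use coordinates $y_0,\dots,y_n$ on $\A^{n+1}$. Let $C$ be the cone defined by the product of $y_0$ and the top degree forms of the equations of all the $Y_j$. A line through the origin not contained in $C$ meets every translate of every $Y_j$ in a finite set.

For $v=(v_j)\in T:=(\A^{n+1})^J$ put
\[
B_{ii}(v):=Z_i+v_i,\qquad B_{il}(v):=(Y_i+v_i)\cap(Y_l+v_l)\quad\text{for }i\neq l.
\]
For $v$ in a dense open set $T^\circ\subset T$, no $Y_j+v_j$ contains the origin and every $B_{il}(v)$ is empty or of pure dimension $n-1$.

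\emph{Step 1: choice of the translations.} In this step we work with points over $\overline\K$. Given $x\in V_j$ and $v\in T$, put $y:=\iota_j(x)+v_j$. We say that $j$ is \emph{blocked by the pair} $\{i,l\}$ at $(x,v)$ if $y\in C$ or the line $\overline\K y$ meets $B_{il}(v)$. We allow $i=l$. This is a constructible condition involving only $x,v_j,v_i,v_l$.

Fix $x$ and a point of $T^\circ$, and let only $v_j$, or equivalently $y$, vary. We claim that the condition confines $y$ to a set of dimension at most $n$. As $\dim C=n$, we may assume that $y\notin C$ and $\tau y\in B_{il}(v)$ for a scalar $\tau$. There are three cases.
\begin{itemize}
\item If $j\notin\{i,l\}$, then $y$ lies in the cone over $B_{il}(v)$. This is a fixed set of dimension at most $n-1$ which does not contain the origin.
\item If $i=l=j$, then $(\tau-1)y\in Z_j-\iota_j(x)$. This is again a fixed set of dimension at most $n-1$ which does not contain the origin, and $y$ lies in the cone over it.
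\item If $i=j\neq l$, then $\tau y\in Y_l+v_l$ and $(\tau-1)y\in Y_j-\iota_j(x)$. Each line through the origin not contained in $C$ meets these two fixed hypersurfaces in finite sets. On such a line the difference $y=\tau y-(\tau-1)y$ has only finitely many possible values.
\end{itemize}
This proves the claim.

Suppose that $5n+1$ indices are blocked at $(x,v)\in X\times T^\circ$, and choose a blocking pair for each. Form a graph on these indices by joining each to those of the others which occur in its pair. A subgraph with $s\geq1$ vertices has at most $2s$ edges, so it has a vertex of degree at most four. Select such a vertex, delete it with its neighbours, and repeat. We obtain a set $J'$ of $n+1$ blocked indices such that the pair of each $j\in J'$ contains no other element of $J'$.

Now fix such a set $J'$ with its pairs. Consider all $(x,v)\in X\times T^\circ$ at which each $j\in J'$ is blocked by its pair. Once $x$ and the $v_i$ with $i\notin J'$ are given, the claim confines $(v_j)_{j\in J'}$ to a product of $n+1$ sets of dimension at most $n$. So these $(x,v)$ form a constructible set of dimension at most
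\[
n+\dim T-(n+1)<\dim T.
\]
There are finitely many choices of $J'$ and of the pairs, and $T(\K)$ is dense in $T_{\overline\K}$. We can therefore fix $v\in T^\circ(\K)$ such that at most $5n$ indices are blocked at any $x$. In particular, every $x$ lies in some $V_j$ with $j$ not blocked.

\emph{Step 2: separating the hypersurfaces.} Let $B:=\bigcup_{i,l}B_{il}(v)$, and let $\pi:\A^{n+1}\setminus\{0\}\rightarrow\PP^n$ be the projection. By the choice of $C$, and since $0\notin Y_j+v_j$, each morphism
\[
\pi:(Y_j+v_j)\setminus C\rightarrow\PP^n\setminus\pi(C\setminus\{0\})
\]
is finite. So $\pi(B\setminus C)$ is closed in the target, and it is empty or of pure dimension $n-1$. Its union with $\pi(C\setminus\{0\})$ is a hypersurface in $\PP^n$, given by a form $h$ divisible by $y_0$.

The sets
\[
V'_j:=\{x\in V_j:h(\iota_j(x)+v_j)\neq0\}
\]
consist of the points at which $j$ is not blocked, so they cover $X$. Since $h$ vanishes on $B$, the schemes $(Y_j+v_j)\cap\{h\neq0\}$ are pairwise disjoint and isomorphic to the $V'_j$. Consider
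\[
\varphi:\A^n\times\A^1\rightarrow\A^{n+1},\qquad\varphi(a,u):=u\,h(1,a)\cdot(1,a).
\]
It maps $\{u\,h(1,a)\neq0\}$ isomorphically onto $\{h\neq0\}$, with inverse given by $a_i=y_i/y_0$ and $u=y_0/h(1,a)$. It sends all other points to the origin, which lies on no $Y_j+v_j$. Hence the closed subschemes $\varphi^{-1}(Y_j+v_j)$ of $\A^{n+1}$ are pairwise disjoint and isomorphic to the $V'_j$.
\end{proof}
\end{prop}

\section{Proof of the main theorem}
All three parts rest on the following statement about affine varieties.

\begin{prop}\label{main_prop}
Let $X$ be a smooth affine retract rational variety. Then for some $M$ there is an affine open set $\Omega\subset X\times\A^M$, full over $X$, which has the lifting property. In particular, $\Omega$ is a retract of an open subset of an affine space.
\begin{proof}
By Observation \ref{obs_lift} there is a nonzero $q\in\OO(X)$ such that $X_q$ has the lifting property. If $q$ is a unit, take $\Omega=X$. Otherwise take $\Omega$, $z$ and $H$ from Proposition \ref{prop_pres}. The set $\Omega\setminus z^{-1}(H)$ is open in $X_q\times\A^M$, so it has the lifting property. By Proposition \ref{prop_glue}, so does $\Omega$.
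\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main_thm}]
If $n=0$ then $X=\Spec\K$ and there is nothing to prove, so let $n\geq1$.

\emph{Part (1).} A smooth variety has an ample family of line bundles. By the theorem of Jouanolou and Thomason \cite[Proposition 4.4]{Weibel}, there is therefore a torsor $X'\rightarrow X$ under a vector bundle with $X'$ affine. Such torsors are trivial over affine schemes. So $X'(A)\rightarrow X(A)$ is surjective for every $A$, and locally over $X$ the variety $X'$ is a product with an affine space. In particular $X'$ is smooth and retract rational.

Take $\Omega$ full over $X'$ and a retraction $U\rightarrow\Omega$, with $U\subset\A^m$ open, from Proposition \ref{main_prop}. If $A$ is semilocal, all the maps
\[
U(A)\rightarrow\Omega(A)\rightarrow X'(A)\rightarrow X(A)
\]
are surjective, the middle one by Observation \ref{obs_full}(1).

Suppose that $X$ is complete. Then $U\rightarrow X$ extends to an open set $W\supset U$ whose complement in $\A^m$ has codimension at least two. The Lang--Nishimura theorem \cite[Theorem 3.6.11]{Poonen} says that a complete variety has a $\K$-point if it receives a rational map from a variety with a smooth $\K$-point. Thus $X(\K)\neq\emptyset$, and the surjectivity just proved gives $W(\K)\neq\emptyset$. It remains to compose $W\rightarrow X$ with the morphism of Lemma \ref{lem_poly}.

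\emph{Part (2).} Let $r:U\rightarrow X$, with $U\subset\A^m$, be given by (1). It is locally split. By Proposition \ref{prop_hyp} there is a finite open cover $(V_j)$ of $X$, with sections $s_j:V_j\rightarrow U$ of $r$, such that $\coprod_jV_j$ is a closed subscheme of $\A^{n+1}$. The $s_j$ together form a morphism from this subscheme to $\A^m$. Extend it to a morphism $g:\A^{n+1}\rightarrow\A^m$. Each embedding of $V_j$ is then a section of
\[
r\circ g:g^{-1}(U)\rightarrow X,
\]
so this morphism is locally split. For complete $X$ we take $U=\A^m$, and then $g^{-1}(U)=\A^{n+1}$.

\emph{Part (3).} Let $\overline X\subset\PP^N$ be a projective closure of $X$. Choose forms $G_1,\dots,G_l$ of one positive degree whose common zero set in $\overline X$ is $\overline X\setminus X$. The open set $\{\sum_i\mu_iG_i\neq0\}\subset\overline X\times\A^l$ is affine, lies in $X\times\A^l$ and is full over $X$. It is smooth and retract rational. Applying Proposition \ref{main_prop} to it, we get an affine open set $\Omega'\subset X\times\A^M$ with the lifting property, full over $X$. We have to replace the $M$ parameters by one.

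Over each member of a finite affine cover of $X$, the complement of $\Omega'$ is cut out by finitely many polynomials in the coordinates $\lambda_1,\dots,\lambda_M$. Hence there is $e\geq2$ with the following property: for every field $L$ and every $x\in X(L)$ there is a nonzero $p_x\in L[\lambda]$ of degree less than $e$ such that $\{p_x\neq0\}$ lies in the fibre of $\Omega'$ over $x$. Put $\delta:=e(e^M+n)$. Let $\Sigma$ be the set of points of $X$ whose residue field has at most $\delta$ elements. It is a finite set of closed points, empty when $\K$ is infinite.

By homogeneous prime avoidance we can successively choose forms $F_0,\dots,F_n$ of positive degree which vanish on $\overline X\setminus X$ and have no common zero in $X$, with $F_0$ vanishing nowhere on $\Sigma$. Passing to powers, we give them one large degree. As $\Omega'$ is full, each $x\in\Sigma$ lifts to $\Omega'$ over its residue field. By interpolation there are then forms $C_1,\dots,C_M$ of the same degree such that
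\begin{equation}\label{eq_small}
\big(x,(C_1/F_0)(x),\dots,(C_M/F_0)(x)\big)\in\Omega'\qquad\text{for }x\in\Sigma.
\end{equation}
Put $F:=F_0+F_1t+\dots+F_nt^n$. The open set $\{F\neq0\}\subset\overline X\times\A^1$ is affine and lies in $X\times\A^1$. Define a morphism from it to $X\times\A^M$ by
\[
\theta(x,t):=\big(x,\lambda_1(x,t),\dots,\lambda_M(x,t)\big),\qquad \lambda_j:=t^{e^j}+\frac{C_j}{F},
\]
and let $\Omega:=\theta^{-1}(\Omega')$. This set is affine, since $X\times\A^M$ is separated.

We check that $\Omega$ is full over $X$. Let $x\in X(L)$. If $x$ lies over a point of $\Sigma$, then $(x,0)\in\Omega(L)$ by \eqref{eq_small}. Otherwise $|L|>\delta$. Fix homogeneous coordinates of $x$. Then $F(x,t)\in L[t]$ is nonzero of degree at most $n$, and $\lambda_j(x,t)$ has a pole of order $e^j$ at infinity. Distinct monomials of degree less than $e$ in the $\lambda_j(x,t)$ have distinct orders at infinity. Consequently
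\[
F(x,t)^e\,p_x\big(\lambda_1(x,t),\dots,\lambda_M(x,t)\big)
\]
is a nonzero polynomial of degree at most $\delta$, divisible by $F(x,t)$. It is nonzero at some $t\in L$, and for this $t$ we have $(x,t)\in\Omega(L)$.

Finally, let $I$ lie in the Jacobson radical of $A$, and let $(x,t)\in\Omega(A/I)$. The point $\theta(x,t)$ lifts to $\Omega'(A)$, so $x$ lifts to $X(A)$. Together with any lift of $t$ this gives an $A$-point of $X\times\A^1$. It lies in the open set $\Omega$, because its reduction does. Thus $\Omega$ has the lifting property, and by Observation \ref{obs_lift} it is a retract of an open subset of an affine space.
\end{proof}

\end{document}
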